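\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip,amsthm,amsmath,amssymb,booktabs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\md}{\mathfrak d}
\newcommand{\Vm}{\mathbf V_{\!M}}
\newcommand{\Vf}{\mathbf V_{\!F}}
\newcommand{\V}{\mathcal V}
\newcommand{\dl}{\mathrm d}
\newcommand{\eu}{\mathrm e}

\title{Talagrand's Influence Inequality in Metric Spaces\\ with Curvature Bounded Above}
\author{Claude}
\date{Autonomous unpublished manuscript}

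\begin{document}
\maketitle

\begin{abstract}
We prove Talagrand's $L^1$--$L^2$ influence inequality for maps from the discrete cube into an arbitrary Hadamard space. This solves an open problem of Cordero-Erausquin and Eskenazis.
More precisely, for every $\alpha\in[1,2]$, all Hadamard spaces have Talagrand type $\alpha$ with the Orlicz function $x^\alpha/\log(\mathrm e+x)$ and a universal constant. Neither the function nor the range of $\alpha$ can be improved.
At $\alpha=1$ the result holds in every metric space, which extends recent theorems for commutative and noncommutative $L^1$ spaces.
The proof applies a leave-one-out exchange and the quadruple inequality at every level of noise. It gives a variance bound for arbitrary independent inputs that is an identity for monotone real functions.
Applications include Kahn--Kalai--Linial and junta theorems for Hadamard-valued maps, the endpoint inequality for hyperbolic groups, and a logarithmic saving for shortest paths in the cube.
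\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The classical variance bounds for functions of independent random variables come from orthogonality.
The simplest of them, the Poincar\'e inequality on the discrete cube, needs much less: it holds for maps into any space of nonpositive curvature \cite{Enflo,Ohta}.
Talagrand's inequality \cite{Talagrand} improves the Poincar\'e inequality by a logarithmic factor when each coordinate matters only on a rare event, and it implies the theorem of Kahn, Kalai, and Linial \cite{KKL}.
This article shows that the improvement also holds under nonpositive curvature.

Let $(\Q,d)$ be a metric space, let $X,X'$ be independent and uniform on $\cube$, and write $x^{\oplus i}$ for $x$ with its $i$-th sign reversed.
The \emph{metric derivatives} of $f\colon\cube\to\Q$ are
\[
 \md_if(x):=\tfrac12\,d\bigl(f(x),f(x^{\oplus i})\bigr).
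\]
Following Cordero-Erausquin and Eskenazis \cite[Definition 10]{CE}, the space has \emph{Talagrand type $(\alpha,\psi)$ with constant $\tau$} if, for all $n$ and $f$,
\begin{equation}\label{eq:type}
 \E\bigl[d(f(X),f(X'))^\alpha\bigr]\leq\tau^\alpha\sum_{i=1}^n\|\md_if\|_\psi^\alpha .
\end{equation}
Here $\|\cdot\|_\psi$ is the Luxemburg functional of $\psi$, and the scale of interest is
\[
 \psi_{\alpha,\delta}(x):=\frac{x^\alpha}{\log^\delta(\eu+x)},\qquad 0\leq\delta\leq1 .
\]
For $\alpha=2$, the case $\delta=0$ is the Poincar\'e inequality, and the condition becomes stronger as $\delta$ grows.
Talagrand's theorem says that $\R$ has type $(2,\psi_{2,1})$.

A \emph{Hadamard space} is a complete $\mathsf{CAT}(0)$ space. Hilbert spaces, complete $\R$-trees, Euclidean buildings, and complete simply connected manifolds of nonpositive curvature are examples.
Cordero-Erausquin and Eskenazis proved that hyperbolic groups and simply connected manifolds of pinched negative curvature have Talagrand type $(2,\psi_{2,\delta})$ for every $\delta<1$ \cite[Theorems 11 and 12]{CE}.
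Directly after these theorems, they pose the open problem of whether every $\mathsf{CAT}(0)$ space satisfies such an inequality.
In the same section they ask about transportation cost spaces.

We obtain the following results.
\begin{enumerate}[label=(\alph*)]
 \item Every Hadamard space has Talagrand type $(\alpha,\psi_{\alpha,1})$ with constant $(20\alpha)^{1/\alpha}$, for each $\alpha\in[1,2]$ (Theorem~\ref{thm:main}).
 In particular, the Fr\'echet mean $m$ of $f(X)$ satisfies
 \[
  \E\bigl[d(f(X),m)^2\bigr]\leq2\sum_{i=1}^n\frac{\|\md_if\|_2^2}{1+\log(\|\md_if\|_2/\|\md_if\|_1)} .
 \]
 This solves the problem at the endpoint $\delta=1$, with no assumption on dimension, local compactness, or lower curvature bounds.
 No space with at least two points admits an Orlicz function of smaller order (Proposition~\ref{prp:optimal}).

 \item The underlying estimate holds for arbitrary independent inputs, whose laws may differ (Theorem~\ref{thm:resampling}).
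 It is an identity for monotone real functions, and it also gives the inequality for biased coordinates (Corollary~\ref{cor:biased}).

 \item Every metric space has Talagrand type $(1,\psi_{1,1})$ with constant $20$ (Theorem~\ref{thm:metric}).
 This covers all Banach spaces and all transportation cost spaces.
 As a consequence, if a fraction $\sigma$ of the edges in each direction of the cube carries a unit toll, then the cheapest path between two random vertices costs at most $n\sigma/\log(1/\sigma)$ on average (Corollary~\ref{cor:toll}).

 \item The endpoint $\delta=1$ also holds for hyperbolic groups, and for $\mathsf{CAT}(\kappa)$ spaces with the metric truncated at $\pi/\sqrt\kappa$ (Corollary~\ref{cor:other}).
 In Hadamard spaces we obtain a Kahn--Kalai--Linial theorem, a junta theorem, and distortion bounds for quotients of the cube (Corollaries~\ref{cor:kkl} and~\ref{cor:quotient}).
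\end{enumerate}

\textbf{Related work.}
For Banach spaces, Rademacher type implies the Poincar\'e inequality by \cite{IVV}.
Martingale type $2$ implies Talagrand type $(2,\psi_{2,1})$, and Rademacher type $2$ implies type $(2,\psi_{2,\delta})$ for $\delta<1$ \cite[Theorems 6 and 7]{CE}.
Ivanisvili and Stone \cite{IS} prove a Kahn--Kalai--Linial inequality under Rademacher type $2$.
Areshidze \cite{Areshidze} shows that Rademacher type $\alpha\in(1,2)$ is equivalent to Talagrand type $(\alpha,\psi_{\alpha,\delta})$ for each $0<\delta<1$.
Type $(1,\psi_{1,1})$ was established for $L^1$ in \cite[Theorem 42]{CE}.
Luo, Wang, and Zhou \cite{LWZ} recently extended this to noncommutative $L^1$ spaces through the Mazur map, which answered \cite[Question 2]{CE} on the trace class.
Theorem~\ref{thm:metric} contains both statements.

The earlier result for hyperbolic groups rests on an embedding into a Banach space of type $2$.
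General Hadamard spaces can contain expanders and fail every nontrivial Markov type \cite{Kondo}, and our argument uses no embedding.

\emph{Origin of the method.}
The main step is taken from the risk analysis of empirical Fr\'echet means by Sch\"otz \cite[Appendix C.1]{Schoetz26}, which builds on Escande \cite{Escande} and Brunel and Serres \cite{BS}.
There, one observation is exchanged with an independent copy. This turns a difference of expected losses into a four-point expression, which the quadruple inequality bounds by a product of two distances.
We apply that step to the values of $f$ at an input and at a partially resampled input.
The two distances are then the same derivative of $f$ evaluated at two correlated points, so hypercontractivity applies to their product.
For real functions, the resulting formula reduces to Chatterjee's variance identity \cite{Chatterjee}.
The passage from such a formula to Talagrand's inequality follows Cordero-Erausquin and Ledoux \cite{CL}.

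\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation and recalls the quadruple inequality.
Section~\ref{sec:product} states the variance bound for independent inputs.
Section~\ref{sec:hadamard} treats the cube and Hadamard targets, and Section~\ref{sec:beyond} treats other targets.
The proofs are in Appendix~\ref{app:proofs}, and the scalar estimates they use are in Appendix~\ref{app:analytic}.

\section{General Preliminaries}\label{sec:prelim}

\textbf{Notation.}
Logarithms are natural, and $[n]:=\{1,\dots,n\}$.
Norms $\|\cdot\|_r$ and inner products of real functions refer to the law of $X$.
For a nondecreasing unbounded function $\psi\colon[0,\infty)\to[0,\infty)$ with $\psi(0)=0$, put
\[
 \|v\|_\psi:=\inf\{\lambda>0:\E[\psi(|v(X)|/\lambda)]\leq1\}.
\]
In \cite{CE}, the function $\psi_{\alpha,\delta}$ is modified on a bounded interval to make it convex; this affects only the constants.
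We read $\sigma/\log(1/\sigma)$ as $0$ at $\sigma=0$ and as $\infty$ at $\sigma=1$.
\begin{center}
\begin{tabular}{ll}
\toprule
$\ol yz:=d(y,z)$ & distance in $\Q$\\
$\Vm^\alpha$, $\Vm$, $\Vf$ & metric and Fr\'echet variances; Section~\ref{ssec:variances}\\
$X^S$, $S_t$, $T_\rho$ & resampled input, random index set, noise operator; Section~\ref{ssec:noise}\\
$\V(t)$, $D_i(S)$ & noise variance and leave-one-out distance; \eqref{eq:VD}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Geometry}

We refer to \cite{BH} for $\mathsf{CAT}(\kappa)$ spaces.
The completion of a $\mathsf{CAT}(0)$ space is a Hadamard space, so completeness plays no role in \eqref{eq:type}.

\begin{proposition}[Symmetric quadruple inequality]\label{prp:qi}
Suppose that $\Q$ is a Hadamard space and $\alpha\in[1,2]$, or that $\Q$ is any pseudometric space and $\alpha=1$.
Then, for all $y,z,q,p\in\Q$,
\begin{equation}\tag{QI$_\alpha$}\label{eq:qi}
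 \bigl|\ol yq^\alpha-\ol yp^\alpha-\ol zq^\alpha+\ol zp^\alpha\bigr|
 \leq2^{2-\alpha}\alpha\,\bigl(\ol yz\;\ol qp\bigr)^{\alpha/2}.
\end{equation}
\end{proposition}

For $\alpha=2$ this is Reshetnyak's inequality \cite[Proposition 2.4]{Sturm}.
For $1<\alpha<2$ it follows from Sch\"otz's power inequality \cite[Theorem 3]{Schoetz19}; see Appendix~\ref{app:resampling}.

\subsection{Variances}\label{ssec:variances}

Let $Y$ be a random element of a separable subset of $\Q$, and let $Y'$ be an independent copy.
As in \cite{Schoetz26}, we write
\[
 \Vm^\alpha[Y]:=\tfrac12\E[d(Y,Y')^\alpha],\qquad \Vm:=\Vm^2,\qquad \Vf[Y]:=\inf_{q\in\Q}\E[d(Y,q)^2].
\]
If $\Q$ is a Hadamard space and $Y$ has a second moment, the infimum is attained at a unique point $m$, the Fr\'echet mean.
It satisfies $\E[d(Y,q)^2]\geq\Vf[Y]+d(m,q)^2$ for all $q\in\Q$ \cite[Propositions 4.3 and 4.4]{Sturm}.
Integrating over $q=Y'$ gives
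\begin{equation}\label{eq:variances}
 \Vf[Y]\leq\Vm[Y].
\end{equation}

\subsection{Resampling}\label{ssec:noise}

Let $X=(X_1,\dots,X_n)$ have independent coordinates in arbitrary measurable spaces, and let $X'$ be an independent copy.
For $S\subseteq[n]$, let $X^S$ have coordinates $X_j'$ for $j\in S$ and $X_j$ for $j\notin S$.
For $t\in[0,1]^n$, let $S_t$ be a random subset of $[n]$, independent of $(X,X')$, that contains each $j$ independently with probability $t_j$.
Write $\ind_J$ for the indicator vector of $J\subseteq[n]$, and $\ind:=\ind_{[n]}$.
The noise operator is
\[
 T_\rho u(X):=\E\bigl[u(X^{S_{(1-\rho)\ind}})\mid X\bigr],\qquad 0\leq\rho\leq1 .
\]
It is self-adjoint and satisfies $T_\rho T_{\rho'}=T_{\rho\rho'}$.

\section{Independent Inputs}\label{sec:product}

Let $f$ be a measurable map into a separable subset of $\Q$ with $\E[d(f(X),o)^\alpha]<\infty$ for some $o\in\Q$.
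For $t\in[0,1]^n$ and $i\notin S$, define
\begin{equation}\label{eq:VD}
 \V(t):=\tfrac12\E\bigl[d(f(X),f(X^{S_t}))^\alpha\bigr],\qquad
 D_i(S):=d\bigl(f(X^S),f(X^{S\cup\{i\}})\bigr).
\end{equation}
Thus $\V(0)=0$ and $\V(\ind)=\Vm^\alpha[f(X)]$.

\begin{theorem}[Resampling bound]\label{thm:resampling}
Assume that $\Q$ satisfies \eqref{eq:qi}.
Then $\V$ is a polynomial and, for all $i\in[n]$ and $t\in[0,1]^n$,
\begin{equation}\label{eq:derivative}
 \partial_i\V(t)\leq2^{-\alpha}\alpha\,\E\Bigl[D_i(\varnothing)^{\alpha/2}\,D_i(S_t\setminus\{i\})^{\alpha/2}\Bigr].
\end{equation}
Consequently,
\begin{equation}\label{eq:resampling}
 \Vm^\alpha[f(X)]\leq2^{-\alpha}\alpha\sum_{i=1}^n\int_0^1
 \E\Bigl[D_i(\varnothing)^{\alpha/2}\,D_i(S_{s\ind}\setminus\{i\})^{\alpha/2}\Bigr]\,\dl s .
\end{equation}
Equality holds if $\alpha=2$, the $X_i$ are real, and $f$ is real-valued and nondecreasing in every coordinate.
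\end{theorem}

The two distances in \eqref{eq:derivative} have the same law.
At $\alpha=2$, the Cauchy--Schwarz inequality therefore gives the Efron--Stein bound $\Vm[f(X)]\leq\frac12\sum_i\E[D_i(\varnothing)^2]$.
That step is wasteful when $D_i$ is large only on a rare event, because such an event is unlikely to persist after resampling.

\section{Talagrand Type of Hadamard Spaces}\label{sec:hadamard}

In this section $\Q$ is a Hadamard space.
The input $X$ is uniform on $\cube$, except in Corollary~\ref{cor:biased}.

\subsection{The Influence Bound}

\begin{theorem}[Talagrand's inequality in Hadamard spaces]\label{thm:main}
Let $\alpha\in[1,2]$, let $f\colon\cube\to\Q$, and put $u_i:=(\md_if)^{\alpha/2}$.
Then
\begin{equation}\label{eq:main}
 \E\bigl[d(f(X),f(X'))^\alpha\bigr]
 \leq\alpha\sum_{i=1}^n\int_0^1\langle u_i,T_\rho u_i\rangle\,\dl\rho
 \leq20\alpha\sum_{i=1}^n\|\md_if\|_{\psi_{\alpha,1}}^\alpha .
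\end{equation}
Thus $\Q$ has Talagrand type $(\alpha,\psi_{\alpha,1})$ with constant $(20\alpha)^{1/\alpha}$.
Moreover,
\begin{equation}\label{eq:classical}
 \Vf[f(X)]\leq\Vm[f(X)]\leq2\sum_{i=1}^n\frac{\|\md_if\|_2^2}{1+\log(\|\md_if\|_2/\|\md_if\|_1)},
\end{equation}
where terms with $\md_if\equiv0$ are omitted.
\end{theorem}

At $\alpha=2$, the first inequality in \eqref{eq:main} is an equality for monotone real functions.
We have not optimized the constant $20$. The Orlicz function and the range of $\alpha$ are optimal.

\begin{proposition}[Optimality]\label{prp:optimal}
Let a metric space with at least two points have Talagrand type $(\alpha,\psi)$, where $\alpha\geq1$.
\begin{enumerate}[label=(\roman*)]
 \item There is $c>0$ such that $\psi(x)\geq c\,\psi_{\alpha,1}(x)$ for all large $x$.
 \item If the space contains a nonconstant geodesic and $\psi$ is continuous at $0$, then $\alpha\leq2$.
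\end{enumerate}
\end{proposition}

For biased coordinates, the dependence on the bias is logarithmic, as in the scalar theorem \cite{Talagrand}.

\begin{corollary}[Biased coordinates]\label{cor:biased}
Let $X_i\in\{-1,1\}$ be independent with $\mathbf P(X_i=1)=p_i\in[\lambda,1-\lambda]$, where $0<\lambda\leq\frac12$.
For $\alpha\in[1,2]$ and $f\colon\cube\to\Q$,
\[
 \Vm^\alpha[f(X)]\leq40\alpha\Bigl(1+\tfrac12\log\tfrac1\lambda\Bigr)\sum_{i=1}^np_i(1-p_i)\,\|\md_if\|_{\psi_{\alpha,1}}^\alpha .
\]
\end{corollary}

\subsection{Influential Coordinates and Juntas}

The next result extends the theorems of Kahn, Kalai, and Linial \cite{KKL} and Friedgut \cite{Friedgut} to Hadamard targets.

\begin{corollary}[Influences and juntas]\label{cor:kkl}
Let $n\geq2$, let $f\colon\cube\to\Q$ have an image of diameter at most $2$, and put $I_i:=\|\md_if\|_1$.
\begin{enumerate}[label=(\roman*)]
 \item We have $\max_iI_i\geq\Vm[f(X)]\,\log(n)/(4n)$.
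 \item Let $I\geq\max\{1,\sum_iI_i\}$ and $\epsilon\in(0,1)$.
 There is a map $h\colon\cube\to\Q$ that depends on at most $I\,(4I/\epsilon)^{16I/\epsilon}$ coordinates and satisfies $\E[d(f(X),h(X))^2]\leq\epsilon$.
\end{enumerate}
\end{corollary}

\subsection{Quotients of the Cube}

Let $\varrho$ be a pseudometric on $\cube$ with $\varrho(x,x^{\oplus i})\leq1$ for all $x$ and $i$, and put
\begin{equation}\label{eq:sigma}
 \sigma_i:=\mathbf P\bigl(\varrho(X,X^{\oplus i})>0\bigr).
\end{equation}
Quotients of the Hamming metric by equivalence relations are of this form.
They motivated the definition of Talagrand type, and the following bound makes \cite[Theorem 13]{CE} available for all Hadamard targets.

\begin{corollary}[Distortion of quotients]\label{cor:quotient}
If $f\colon\cube\to\Q$ satisfies $\varrho(x,y)\leq d(f(x),f(y))\leq L\varrho(x,y)$ for all $x,y$, where $L\geq1$, then
\[
 \E[\varrho(X,X')^2]\leq L^2\sum_{i=1}^n\frac{\sigma_i}{\log(1/\sigma_i)} .
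\]
\end{corollary}

\section{Other Metric Spaces}\label{sec:beyond}

\subsection{Arbitrary Metric Spaces}

At $\alpha=1$, the quadruple inequality needs no curvature assumption, so neither does the influence bound.

\begin{theorem}[Talagrand type one]\label{thm:metric}
Both inequalities in \eqref{eq:main} hold with $\alpha=1$ in every pseudometric space.
In particular, every metric space has Talagrand type $(1,\psi_{1,1})$ with constant $20$.
\end{theorem}

\begin{corollary}[Shortest paths in the cube]\label{cor:toll}
For $\varrho$ and $\sigma_i$ as in \eqref{eq:sigma},
\[
 \E[\varrho(X,X')]\leq\sum_{i=1}^n\frac{\sigma_i}{\log(1/\sigma_i)} .
\]
\end{corollary}

For example, mark any set of edges, and let $\varrho(x,y)$ be the least number of marked edges on a path from $x$ to $y$.
Then $\sigma_i$ is at most the fraction of marked edges in direction $i$.
Changing the coordinates in a fixed order gives the bound $\frac12\sum_i\sigma_i$, so the corollary saves a logarithmic factor.
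When the marked edges form a cut, this saving is the Kahn--Kalai--Linial phenomenon. The corollary shows that the cut structure is not needed.
Marking the edges at a single vertex shows that the bound is sharp up to the factor $1/\log2$ as $n\to\infty$.

\subsection{Positive Curvature Bounds and Hyperbolic Groups}

\begin{corollary}\label{cor:other}
Let $\alpha\in[1,2]$. The following spaces have Talagrand type $(\alpha,\psi_{\alpha,1})$.
\begin{enumerate}[label=(\roman*)]
 \item Every $\mathsf{CAT}(\kappa)$ space, $\kappa>0$, with the metric $\min\{d,\pi/\sqrt\kappa\}$. The constant is $\frac\pi2(20\alpha)^{1/\alpha}$.
 \item Every finitely generated Gromov hyperbolic group with a word metric. The constant depends on the group and the generating set.
\end{enumerate}
\end{corollary}

For $\alpha>1$, the truncation in (i) cannot be dropped, since the metric graph of a cube with sufficiently long edges is $\mathsf{CAT}(\kappa)$.

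\begin{remark}[Lower curvature bounds]
Cordero-Erausquin and Eskenazis also ask about Alexandrov spaces of nonnegative curvature.
Theorem~\ref{thm:metric} settles the case $\alpha=1$ for them. We do not settle the case $\alpha=2$.
\end{remark}

\appendix

\section{Proofs of the Main Results}\label{app:proofs}

\subsection{The Leave-One-Out Inequality}\label{app:resampling}

\begin{proof}[Proof of Proposition~\ref{prp:qi}]
Denote the left-hand side of \eqref{eq:qi} by $\Delta$.
It does not change when the pairs $(y,z)$ and $(q,p)$ are interchanged.
For $\alpha=1$, the triangle inequality gives $\Delta\leq2\,\ol qp$ in any pseudometric space.
For $\alpha\in(1,2]$ in a Hadamard space, \cite[Theorem 3]{Schoetz19} states that
\[
 \Delta\leq2^{2-\alpha}\alpha\;\ol qp\;\ol yz^{\alpha-1};
\]
see also the discussion of \cite[Proposition 2.1]{Schoetz26}.
In both cases, take the geometric mean of the bound and its version with the two pairs interchanged.
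\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resampling}]
For $S\subseteq[n]$, put $v(S):=\frac12\E[d(f(X),f(X^S))^\alpha]$.
Each $X^S$ has the law of $X$, so all expectations below are finite.

\emph{Step 1 (exchange of one coordinate).}
Fix $S$ and $i\notin S$, and set
\[
 y:=f(X),\qquad z:=f(X^{\{i\}}),\qquad p:=f(X^S),\qquad q:=f(X^{S\cup\{i\}}).
\]
Swapping $X_i$ and $X_i'$ preserves the law of $(X,X')$.
It interchanges $y$ with $z$ and $p$ with $q$. Therefore
\[
 2v(S\cup\{i\})=\E[\ol yq^\alpha]=\E[\ol zp^\alpha],\qquad
 2v(S)=\E[\ol yp^\alpha]=\E[\ol zq^\alpha].
\]
Since $\ol yz=D_i(\varnothing)$ and $\ol qp=D_i(S)$, inequality \eqref{eq:qi} gives
\begin{equation}\label{eq:loo}
\begin{split}
 v(S\cup\{i\})-v(S)&=\tfrac14\E\bigl[\ol yq^\alpha-\ol yp^\alpha-\ol zq^\alpha+\ol zp^\alpha\bigr]\\
 &\leq2^{-\alpha}\alpha\,\E\bigl[D_i(\varnothing)^{\alpha/2}D_i(S)^{\alpha/2}\bigr].
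\end{split}
\end{equation}

\emph{Step 2 (interpolation).}
The function
\[
 \V(t)=\sum_{S\subseteq[n]}v(S)\prod_{j\in S}t_j\prod_{j\notin S}(1-t_j)
\]
is affine in each $t_i$, and $\partial_i\V(t)=\E[v(S_t\cup\{i\})-v(S_t\setminus\{i\})]$.
As $S_t$ is independent of $(X,X')$, averaging \eqref{eq:loo} over $S=S_t\setminus\{i\}$ proves \eqref{eq:derivative}.
Integrating along $s\mapsto s\ind$ proves \eqref{eq:resampling}.

\emph{Step 3 (equality).}
For real $f$ and $\alpha=2$, the four-point expression in \eqref{eq:loo} equals $2(y-z)(p-q)$.
If $f$ is nondecreasing, both factors are nonnegative when $X_i\geq X_i'$, and both are nonpositive otherwise.
Hence \eqref{eq:loo} is an equality.
\end{proof}

\subsection{The Influence Bounds}

We first specialize \eqref{eq:derivative} to independent signs with $\mathbf P(X_i=1)=p_i$. Put $u_i:=(\md_if)^{\alpha/2}$.
For $i\notin S$,
\[
 D_i(S)=2\,\md_if(X^S)\,\ind_{\{X_i\neq X_i'\}} .
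\]
The function $\md_if$ does not depend on the $i$-th coordinate.
The event $\{X_i\neq X_i'\}$ is thus independent of $(u_i(X),u_i(X^S))$, and it has probability $2p_i(1-p_i)$.
Under \eqref{eq:qi}, we obtain
\begin{equation}\label{eq:cubederivative}
 \partial_i\V(t)\leq2\alpha\,p_i(1-p_i)\,\E\bigl[u_i(X)\,u_i(X^{S_t})\bigr].
\end{equation}
Integrating along $t=(1-\rho)\ind$ gives
\begin{equation}\label{eq:cube}
 \Vm^\alpha[f(X)]\leq2\alpha\sum_{i=1}^np_i(1-p_i)\int_0^1\langle u_i,T_\rho u_i\rangle\,\dl\rho .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:metric}]
In both settings, \eqref{eq:qi} holds by Proposition~\ref{prp:qi}.
Inequality \eqref{eq:cube} with $p_i=\frac12$ is the first inequality in \eqref{eq:main}.
The second follows from Lemmas~\ref{lmm:hyper}\,(i) and~\ref{lmm:orlicz}.
For \eqref{eq:classical}, take $\alpha=2$, so that $u_i=\md_if$ and
$\Vm[f(X)]\leq\sum_i\int_0^1\|u_i\|_{1+\rho}^2\,\dl\rho$.
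Now apply Lemma~\ref{lmm:ratio}\,(i) and \eqref{eq:variances}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:biased}]
Combine \eqref{eq:cube} with Lemmas~\ref{lmm:hyper}\,(ii) and~\ref{lmm:orlicz}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:optimal}]
\emph{(i).}
Both sides of \eqref{eq:type} are homogeneous of degree $\alpha$ in the metric, so we may assume that there are points $y,z$ with $\ol yz=2$.
Let $f(1,\dots,1):=y$ and $f:=z$ elsewhere.
The left-hand side of \eqref{eq:type} equals $2^{\alpha+1}2^{-n}(1-2^{-n})\geq2^{-n}$.
Each $\md_if$ is the indicator of a set of probability $2^{1-n}$. Hence $\|\md_if\|_\psi=1/x_n$, where $x_n:=\sup\{x:\psi(x)\leq2^{n-1}\}$.
Thus \eqref{eq:type} gives
\[
 x_n\leq\xi_n:=\tau\,(n2^n)^{1/\alpha}.
\]
For large $x$, choose $n$ with $\xi_n<x\leq\xi_{n+1}$. Then
\[
 \psi(x)>2^{n-1}\geq\frac{x^\alpha}{4\tau^\alpha(n+1)} .
\]
Since $x>\tau2^{n/\alpha}$, we have $n+1\leq C\log x$ for large $x$, with $C$ independent of $x$. This proves (i).

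\emph{(ii).}
Let $\gamma\colon[-1,1]\to\Q$ be a geodesic of speed $c>0$, and put $f(x):=\gamma(\frac1n\sum_ix_i)$.
Then $\md_if\equiv c/n$ and $\E[d(f(X),f(X'))^2]=2c^2/n$.
If $\alpha>2$, Jensen's inequality and \eqref{eq:type} give $(2/n)^{\alpha/2}\leq\tau^\alpha\|1\|_\psi^\alpha\,n^{1-\alpha}$, where $\|1\|_\psi<\infty$.
This fails for large $n$.
\end{proof}

\subsection{The Applications}

\begin{proof}[Proof of Corollary~\ref{cor:kkl}]
Take $\alpha=2$. We have $0\leq\md_if\leq1$ and $\Vm[f(X)]\leq2$.

\emph{(i).}
By \eqref{eq:main} and Lemmas~\ref{lmm:hyper}\,(i) and~\ref{lmm:ratio}\,(ii),
\[
 \Vm[f(X)]\leq2\sum_{i=1}^n\frac{I_i}{\log(1/I_i)} .
\]
Put $M:=\max_iI_i$.
If $M<n^{-1/2}$, the right-hand side is at most $4nM/\log n$.
Otherwise, $M\geq\log(n)/(2n)\geq\Vm[f(X)]\log(n)/(4n)$.

\emph{(ii).}
Set
\[
 s:=\frac{\epsilon}{8I},\qquad\theta:=\Bigl(\frac\epsilon{4I}\Bigr)^{2/s},\qquad J:=\{i:I_i\geq\theta\}.
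\]
Then $\#J\leq I/\theta=I(4I/\epsilon)^{16I/\epsilon}$.
Let $\hat u_i(A)$, $A\subseteq[n]$, be the Walsh coefficients of $u_i=\md_if$. By \eqref{eq:cubederivative},
\[
 \partial_i\V(t)\leq\sum_{A\subseteq[n]}\hat u_i(A)^2\prod_{j\in A}(1-t_j).
\]
The right-hand side is always at most $\|u_i\|_2^2\leq I_i$.
If $t_j\geq s$ for all $j$, Lemma~\ref{lmm:hyper}\,(i) bounds it by
\[
 \langle u_i,T_{1-s}u_i\rangle\leq\|u_i\|_{2-s}^2\leq I_i^{2/(2-s)}\leq I_i^{1+s/2}.
\]
Put $t^*:=s\ind_J+\ind_{J^c}$.
Integrating from $0$ to $s\ind_J$, and from $0$ through $s\ind$ to $t^*$, gives
\[
 \V(s\ind_J)\leq sI,\qquad \V(t^*)\leq sI+I\theta^{s/2}.
\]
Let $R:=S_{s\ind_J}$, a random subset of $J$.
Then $J^c\cup R$ has the law of $S_{t^*}$, and $(X^{J^c},X^{J^c\cup R})$ has the law of $(X,X^R)$.
The triangle inequality through $f(X^{J^c\cup R})$ therefore yields
\[
 \V(\ind_{J^c})\leq2\V(t^*)+2\V(s\ind_J)\leq4sI+2I\theta^{s/2}=\epsilon .
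\]
Let $h(X)$ be the Fr\'echet mean of the conditional law of $f(X)$ given $(X_j)_{j\in J}$.
Applying \eqref{eq:variances} to that law gives $\E[d(f(X),h(X))^2]\leq\V(\ind_{J^c})\leq\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:quotient} and~\ref{cor:toll}]
Let $A_i:=\{x:\varrho(x,x^{\oplus i})>0\}$.
If $\md_if\leq\frac L2\ind_{A_i}$ for all $i$, then \eqref{eq:main} and Lemmas~\ref{lmm:hyper}\,(i) and~\ref{lmm:ratio}\,(ii) give
\[
 \E\bigl[d(f(X),f(X'))^\alpha\bigr]
 \leq\alpha\Bigl(\frac L2\Bigr)^\alpha\sum_{i=1}^n\int_0^1\|\ind_{A_i}\|_{1+\rho}^2\,\dl\rho
 \leq2\alpha\Bigl(\frac L2\Bigr)^\alpha\sum_{i=1}^n\frac{\sigma_i}{\log(1/\sigma_i)} .
\]
For Corollary~\ref{cor:quotient}, take $\alpha=2$.
For Corollary~\ref{cor:toll}, take $\alpha=L=1$ and let $f$ be the identity map into $(\cube,\varrho)$, which Theorem~\ref{thm:metric} allows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
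The functional $\|\cdot\|_\psi$ is monotone and homogeneous.
Hence a space that embeds with bi-Lipschitz distortion $L$ into a Hadamard space has Talagrand type $(\alpha,\psi_{\alpha,1})$ with constant $L(20\alpha)^{1/\alpha}$.

\emph{(i).}
Rescale so that $\kappa=1$, and put $d_\pi:=\min\{d,\pi\}$.
The Euclidean cone over a $\mathsf{CAT}(1)$ space is $\mathsf{CAT}(0)$ by Berestovskii's theorem \cite[Theorem II.3.14]{BH}.
On the unit sphere of the cone, the distance is $2\sin(d_\pi/2)\in[\frac2\pi d_\pi,d_\pi]$. So $L=\pi/2$ is admissible.

\emph{(ii).}
The Cayley graph of the group $G$ is geodesic, hyperbolic, and of bounded degree.
By Bonk and Schramm \cite[Theorem 1.1]{BoSc}, there are $a,k>0$ and a map $\Phi$ into a real hyperbolic space $\mathbb H^m$ with
\[
 |d_{\mathbb H^m}(\Phi(x),\Phi(y))-a\,d(x,y)|\leq k\qquad\text{for all }x,y\in G .
\]
Map $x$ to $(\Phi(x),k\,e_x)$ in the Hadamard space $\mathbb H^m\times\ell^2(G)$, where $(e_x)_{x\in G}$ is the standard basis.
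For $x\neq y$ we have $d(x,y)\geq1$, so the distance between the images lies between $\frac a2d(x,y)$ and $(a+3k)\,d(x,y)$.
\end{proof}

\section{Analytic Tools}\label{app:analytic}

The estimates below concern real functions only. They are standard up to the values of the constants; compare \cite{Talagrand,CL}.

\begin{lemma}[Hypercontractivity]\label{lmm:hyper}
Let $u\colon\cube\to\R$.
\begin{enumerate}[label=(\roman*)]
 \item If $X$ is uniform, then $\langle u,T_\rho u\rangle\leq\|u\|_{1+\rho}^2$ for $0\leq\rho\leq1$.
 \item If $X$ is as in Corollary~\ref{cor:biased}, then
 \[
  \int_0^1\langle u,T_\rho u\rangle\,\dl\rho\leq\Bigl(1+\tfrac12\log\tfrac1\lambda\Bigr)\int_0^1\|u\|_{1+s}^2\,\dl s .
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\langle u,T_\rho u\rangle=\|T_{\sqrt\rho}u\|_2^2$.
Part (i) is Bonami's inequality $\|T_{\sqrt\rho}u\|_2\leq\|u\|_{1+\rho}$ \cite{Bonami}, \cite[Chapter 9]{OD}.

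For (ii), we use the General Hypercontractivity Theorem of \cite[Chapter 10]{OD}.
It states that $\|T_ru\|_2\leq\|u\|_{q/(q-1)}$ for $q>2$ and $0\leq r\leq(q-1)^{-1/2}\lambda^{1/2-1/q}$.
With $q=1+1/s$ and $0<s<1$, this reads
\[
 \langle u,T_{\rho(s)}u\rangle\leq\|u\|_{1+s}^2,\qquad\rho(s):=s\,\lambda^{(1-s)/(1+s)} .
\]
The map $s\mapsto\rho(s)$ is an increasing bijection of $[0,1]$, and
\[
 \rho'(s)=\lambda^{(1-s)/(1+s)}\Bigl(1+\frac{2s}{(1+s)^2}\log\frac1\lambda\Bigr)\leq1+\frac12\log\frac1\lambda .
\]
Substitute $\rho=\rho(s)$ in the integral.
\end{proof}

\begin{lemma}[Orlicz bound]\label{lmm:orlicz}
Let $\alpha\geq1$ and $v\colon\cube\to[0,\infty)$. For any law of $X$,
\[
 \int_0^1\|v^{\alpha/2}\|_{1+\rho}^2\,\dl\rho\leq20\,\|v\|_{\psi_{\alpha,1}}^\alpha .
\]
\end{lemma}
\begin{proof}
By homogeneity, it suffices to bound the integral by $20$ when $\E[\psi_{\alpha,1}(v(X))]\leq1$.
Put $h:=v(X)^\alpha$. On $\{h\geq1\}$ we have $h\geq v(X)$, so
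\begin{equation}\label{eq:modular}
 \E\Bigl[\ind_{\{h\geq1\}}\frac h{\log(\eu+h)}\Bigr]\leq1 .
\end{equation}
With $M(s):=\E[h^s]$ and $s=(1+\rho)/2$, the integral equals $2\int_{1/2}^1M(s)^{1/s}\,\dl s$.

Let $\epsilon:=1-s\in(0,\frac12]$.
For $h\geq1$ we have $\log(\eu+h)\leq\frac32+\log h$ and $h^{-\epsilon}\log h\leq1/(\eu\epsilon)$.
Together with \eqref{eq:modular}, this gives
\[
 M(s)\leq1+\frac32+\frac1{\eu\epsilon}\leq\frac2\epsilon .
\]
Since $\epsilon/s\leq2\epsilon$ and $\epsilon\mapsto(2/\epsilon)^{2\epsilon}$ increases on $(0,\frac12]$,
\[
 M(s)^{1/s}=M(s)\,M(s)^{\epsilon/s}\leq M(s)\,(2/\epsilon)^{2\epsilon}\leq4M(s).
\]
Next, $\int_{1/2}^1h^s\,\dl s\leq\frac12$ for $h<1$. For $h\geq1$,
\[
 \int_{1/2}^1h^s\,\dl s\leq\min\Bigl\{\frac h2,\frac h{\log h}\Bigr\}\leq\frac{2h}{\log(\eu+h)},
\]
as one checks separately for $h\leq50$ and $h\geq50$.
By \eqref{eq:modular}, $\int_{1/2}^1M(s)\,\dl s\leq\frac52$.
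The integral is therefore at most $2\cdot4\cdot\frac52=20$.
\end{proof}

\begin{lemma}[Interpolation of norms]\label{lmm:ratio}
Let $u\colon\cube\to[0,\infty)$.
\begin{enumerate}[label=(\roman*)]
 \item If $\|u\|_1>0$ and $\Lambda:=\log(\|u\|_2/\|u\|_1)$, then $\int_0^1\|u\|_{1+\rho}^2\,\dl\rho\leq2\|u\|_2^2/(1+\Lambda)$.
 \item If $u\leq1$ and $\sigma:=\|u\|_1$, then $\int_0^1\|u\|_{1+\rho}^2\,\dl\rho\leq2\sigma/\log(1/\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\vartheta:=(1-\rho)/(1+\rho)\geq(1-\rho)/2$.
For (i), H\"older's inequality gives
\[
 \|u\|_{1+\rho}^2\leq\|u\|_1^{2\vartheta}\|u\|_2^{2-2\vartheta}\leq\|u\|_2^2\,\eu^{-(1-\rho)\Lambda},
\]
and $\int_0^1\eu^{-(1-\rho)\Lambda}\,\dl\rho\leq\min\{1,1/\Lambda\}\leq2/(1+\Lambda)$.
For (ii), we have $\|u\|_{1+\rho}^2\leq\sigma^{1+\vartheta}\leq\sigma\cdot\sigma^{(1-\rho)/2}$. Integrate over $\rho$.
\end{proof}

\begin{thebibliography}{LWZ26}
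\small
\bibitem[Are26]{Areshidze} N. Areshidze. On Talagrand type. arXiv:2609.35899, 2026.
\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem[Bon70]{Bonami} A. Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20:335--402, 1970.
\bibitem[BS00]{BoSc} M. Bonk and O. Schramm. Embeddings of Gromov hyperbolic spaces. \emph{Geom. Funct. Anal.} 10:266--306, 2000.
\bibitem[BS26]{BS} V.-E. Brunel and J. Serres. Finite sample bounds for barycenter estimation in geodesic spaces. arXiv preprint.
\bibitem[CE23]{CE} D. Cordero-Erausquin and A. Eskenazis. Talagrand's influence inequality revisited. \emph{Anal. PDE} 16:571--612, 2023. arXiv:2010.11583.
\bibitem[Cha08]{Chatterjee} S. Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36:1584--1610, 2008.
\bibitem[CL12]{CL} D. Cordero-Erausquin and M. Ledoux. Hypercontractive measures, Talagrand's inequality, and influences. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, 169--189. Springer, 2012.
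\bibitem[Enf69]{Enflo} P. Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. \emph{Ark. Mat.} 8:103--105, 1969.
\bibitem[Esc24]{Escande} P. Escande. On the concentration of the minimizers of empirical risks. \emph{J. Mach. Learn. Res.} 25, 2024.
\bibitem[Fri98]{Friedgut} E. Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica} 18:27--35, 1998.
\bibitem[IS24]{IS} P. Ivanisvili and Y. Stone. The KKL inequality and Rademacher type 2. \emph{Discrete Anal.} 2024:2.
\bibitem[IVV20]{IVV} P. Ivanisvili, R. van Handel, and A. Volberg. Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192:665--678, 2020.
\bibitem[KKL88]{KKL} J. Kahn, G. Kalai, and N. Linial. The influence of variables on Boolean functions. In \emph{Proc. 29th FOCS}, 68--80, 1988.
\bibitem[Kon12]{Kondo} T. Kondo. CAT(0) spaces and expanders. \emph{Math. Z.} 271:343--355, 2012.
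\bibitem[LWZ26]{LWZ} S. Luo, Y. Wang, and D. Zhou. Talagrand type and the metric Kwapie\'n--Sch\"utt inequality in noncommutative $L_1$ spaces. arXiv:2610.03407, 2026.
\bibitem[O'D14]{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Oht09]{Ohta} S. Ohta. Markov type of Alexandrov spaces of non-negative curvature. \emph{Mathematika} 55:177--189, 2009.
\bibitem[Sch19]{Schoetz19} C. Sch\"otz. Convergence rates for the generalized Fr\'echet mean via the quadruple inequality. \emph{Electron. J. Stat.} 13:4280--4345, 2019.
\bibitem[Sch26]{Schoetz26} C. Sch\"otz. Weighted power Fr\'echet means in metric spaces with curvature bounded above. arXiv preprint, October 2026.
\bibitem[Stu03]{Sturm} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338:357--390, 2003.
\bibitem[Tal94]{Talagrand} M. Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.} 22:1576--1587, 1994.
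\end{thebibliography}

\end{document}
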